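\documentclass[11pt]{amsart}

\usepackage{amssymb,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title[Double cones and the Neumann $p-$Laplacian]{Double cones maximize the first Neumann eigenvalue of the $p-$Laplacian for given diameter and small aperture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the Brasco--Nitsch--Trombetti diameter bound for the first nontrivial Neumann eigenvalue of the $p-$Laplacian on convex sets. Their constant is replaced by a strictly smaller one, which depends on the solid angle subtended by the middle section at the ends of a diameter. For small angles the new bound is attained, by circular double cones and by no other set. We also give explicit remainder terms and the optimal second order constant for thin sets. The results cover every dimension and every $1<p<\infty$.
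\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $N\ge2$, $1<p<\infty$ and let $\Omega\subset\R^N$ be open, bounded and convex. The first nontrivial Neumann eigenvalue of the $p-$Laplacian on $\Omega$ is
\[
\mu_p(\Omega)=\min_{v\in W^{1,p}(\Omega)\setminus\{0\}}\left\{\frac{\int_\Omega|\nabla v|^p\,dx}{\int_\Omega|v|^p\,dx}\,:\,\int_\Omega|v|^{p-2}\,v\,dx=0\right\}.
\]
Let $\lambda_p$ be the first Dirichlet eigenvalue of the unit ball of $\R^N$. Brasco, Nitsch and Trombetti proved in \cite[Theorem 3.1]{BNT} that
\begin{equation}\label{bnt}
\mu_p(\Omega)<\lambda_p\left(\frac{2}{\diam(\Omega)}\right)^p,
\end{equation}
and that the constant is approached by double cones collapsing to a segment. For $p=2$ the bound goes back to \cite{Ch,BB,Kr}, see also \cite{HM}.

Unlike the {\it Szeg\H{o}--Weinberger inequality} \cite{Sz,We}, estimate \eqref{bnt} has no extremal set. In other words, the {\it deficit}
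\[
\delta_p(\Omega)=1-\frac{\mu_p(\Omega)}{\lambda_p}\left(\frac{\diam(\Omega)}{2}\right)^p
\]
is always positive. To our knowledge, the strongest refinement so far is due to Bucur, Gentile and Henrot \cite{BGH} and concerns $p=2$. It reads
\begin{equation}\label{bgh}
\delta_2(\Omega)\ge c_N\left(\frac{a_2(\Omega)}{\diam(\Omega)}\right)^2,
\end{equation}
where $a_2(\Omega)$ is the second largest semiaxis of the John ellipsoid and $c_N>0$ comes from an argument by contradiction. In the plane they show that the exponent $2$ is optimal, and for sets with two orthogonal axes of symmetry they obtain
\begin{equation}\label{bgh2}
\diam(\Omega)^2\,\mu_2(\Omega)\le 4\,j_{0,1}^2-0.108\left(\frac{w(\Omega)}{\diam(\Omega)}\right)^2,
\end{equation}
where $w(\Omega)$ is the width orthogonal to the diameter. They also treat higher eigenvalues, which we do not consider. For remainder terms in the opposite, Payne--Weinberger, inequality we refer to \cite{ABF}.

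Two questions arise. Is \eqref{bnt} the limit case of a stronger inequality which does have extremal sets? And how large is the deficit for a general exponent $p$?

\subsection{An upper bound with extremal sets}
Fix $x_0,x_1\in\partial\Omega$ with $|x_0-x_1|=\diam(\Omega)$; our statements hold for any such pair. The {\it middle section} $\Sigma$ is the set of points of $\Omega$ equidistant from $x_0$ and $x_1$. It subtends the same solid angle at these two points. We call {\it aperture} of $\Omega$ the angular radius $\alpha(\Omega)$ of the spherical cap having this solid angle. For example, the circular double cone
\[
D_\alpha=\big\{(t,y)\in\R\times\R^{N-1}\,:\,|y|<\min\{t,2-t\}\,\tan\alpha\big\},\qquad 0<\alpha\le\pi/4,
\]
has diameter $2$ and aperture $\alpha$. Let $K_\alpha=\{(t,y):|y|<t\,\tan\alpha,\ t<1\}$ and
\begin{equation}\label{mixed}
\Lambda_p(\alpha)=\min_{v\in W^{1,p}(K_\alpha)\setminus\{0\}}\left\{\frac{\int_{K_\alpha}|\nabla v|^p\,dx}{\int_{K_\alpha}|v|^p\,dx}\,:\,v=0\mbox{ on }\{t=1\}\right\}.
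\end{equation}
In Theorem \ref{teo:main} we prove that every convex set satisfies
\begin{equation}\label{intro}
\mu_p(\Omega)\le\Lambda_p\big(\alpha(\Omega)\big)\left(\frac{2}{\diam(\Omega)}\right)^p.
\end{equation}
The function $\Lambda_p$ is strictly decreasing and $\Lambda_p(0^+)=\lambda_p$, so \eqref{intro} is strictly stronger than \eqref{bnt} for each $\Omega$. Moreover, for $\alpha\le\alpha_0(N,p)$ the problem
\begin{equation}\label{problem}
\sup\big\{\mu_p(\Omega)\,:\,\Omega\mbox{ convex},\ \diam(\Omega)=2,\ \alpha(\Omega)\ge\alpha\big\}
\end{equation}
has the value $\Lambda_p(\alpha)$, and {\it its only solution is $D_\alpha$}, up to rigid motions. For $N=p=2$ this holds for all apertures. In general a restriction on $\alpha$ is needed for equality in \eqref{intro} (Remark \ref{oss:range}), and our $\alpha_0$ is not explicit.

As in \cite{Ch,BNT}, we glue two test functions based at $x_0$ and $x_1$. In place of the eigenfunction of the ball we take that of $K_\alpha$. We continue it outside the cone as a constant in the angular variable, in the way Weinberger \cite{We} does in the radial one. This function is not explicit and its variables do not separate. The main point is to compare its energies along different rays, which we do by a monotonicity property and Picone's inequality.

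To see that \eqref{intro} is attained, we show that the first nontrivial eigenfunctions of a thin double cone are odd. Brandolini, Chiacchio and Trombetti \cite[Theorem 1.4]{BCT} recently proved this for $p=2$ and left the case $p\ne2$ open.

\subsection{Remainder terms}
Let $b(\Omega)$ be the largest distance of a point of $\overline\Omega$ from the line through $x_0$ and $x_1$, so that $b(\Omega)\ge a_2(\Omega)$. Concerning the second question, we obtain the following:
\begin{itemize}
\item estimate \eqref{bgh} holds for all $p$ with an explicit constant, namely
\[
\delta_p(\Omega)\ge\frac{\min\{p,2\}}{16\,(N+1)^2}\left(\frac{b(\Omega)}{\diam(\Omega)}\right)^2,
\]
and the exponent $2$ is optimal for all $N$ and $p$;
\item the deficit also controls the relative distance of $\Omega$ from a double cone;
\item estimate \eqref{bgh2} holds with $0.48$ in place of $0.108$, with no symmetry assumption;
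\item for thin sets the best constant in \eqref{bgh2} is asymptotically $4\,j_{0,1}^2/3\simeq7.71$. We find the corresponding constant for all $N$ and $p$, in terms of the volume.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation and two lemmas on the eigenfunction of the cone. Inequality \eqref{intro} is proved in Section \ref{sec:3}, and the remainder terms in Section \ref{sec:4}. The analysis of thin cones, on which the optimality statements rest, is in Appendix \ref{sec:thin}.

\section{Preliminaries}\label{sec:2}

For $x=(t,y)\in\R\times\R^{N-1}$ we put $r=|x|$ and $\rho=|y|$, and we call $\theta\in[0,\pi]$ the angle between $x$ and $\mathbf e_1$. We set $S_\alpha=\{\omega\in\Sp:\theta<\alpha\}$. The symbol $|\cdot|$ is also used for the $(N-1)-$dimensional measure on spheres and hyperplanes, and $\omega_{N-1}$ is the measure of the unit ball of $\R^{N-1}$. Unless otherwise stated, constants depend on $N$ and $p$ only.

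In the proofs we always normalize $x_0=0$ and $x_1=2\,\mathbf e_1$. We then set
\[
\Omega_0=\Omega\cap\{t<1\},\qquad\Omega_1=\Omega\cap\{t>1\},\qquad S=\{x/|x|\,:\,x\in\Sigma\}.
\]
By convexity $\Omega_0=\{r\,\omega:0<r<R(\omega)\}$ for some $R:\Sp\to[0,2]$, and $R=1/\cos\theta$ on $S$. If we regard $\Sigma$ as a subset of $\R^{N-1}$, the aperture is determined by
\begin{equation}\label{aperture}
|S_{\alpha(\Omega)}|=|S|=\int_\Sigma(1+|y|^2)^{-\frac N2}\,dy.
\end{equation}
The isodiametric inequality gives $|\Sigma|\le\omega_{N-1}$, hence $0<\alpha(\Omega)\le\pi/4$.

Let $\varphi_i\in W^{1,p}(\Omega_i)$, $i=0,1$, be nonnegative, nontrivial and zero on $\Sigma$. Testing with $\varphi_0\,1_{\Omega_0}-c\,\varphi_1\,1_{\Omega_1}$ gives
\begin{equation}\label{glue}
\mu_p(\Omega)\le\frac{\int_{\Omega_0}|\nabla\varphi_0|^p\,dx+c^p\int_{\Omega_1}|\nabla\varphi_1|^p\,dx}{\int_{\Omega_0}\varphi_0^p\,dx+c^p\int_{\Omega_1}\varphi_1^p\,dx},\qquad\mbox{where }\ c^{p-1}=\frac{\int_{\Omega_0}\varphi_0^{p-1}\,dx}{\int_{\Omega_1}\varphi_1^{p-1}\,dx}.
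\end{equation}
The points $x_0$ and $x_1$ play the same role, so it will be enough to work in $\Omega_0$.

We write $u(r)$ for the positive first Dirichlet eigenfunction of the unit ball, with $u(0)=1$ and $u=0$ for $r\ge1$. It is decreasing and $r^{N-1}|u'|^{p-1}=\lambda_p\int_0^ru^{p-1}s^{N-1}ds$ for $r\le 1$. An integration by parts then shows that for every $s\ge0$
\begin{equation}\label{radial}
\int_0^s\big(\lambda_p\,u^p-|u'|^p\big)\,r^{N-1}\,dr=s^{N-1}\,u(s)\,|u'(s)|^{p-1}\ge\frac1C\,s^N\,(1-s)_+.
\end{equation}
We will also use {\it Picone's inequality} (see \cite{AH}): for $f>0$ and any $v$,
\begin{equation}\label{picone}
|\nabla v|^p\ge\left\langle|\nabla f|^{p-2}\,\nabla f,\nabla\frac{|v|^p}{f^{p-1}}\right\rangle.
\end{equation}

Now fix $0<\alpha<\pi/2$ and write $K=K_\alpha$, $\Lambda=\Lambda_p(\alpha)$. Testing with $u$ gives $\Lambda\le\lambda_p$. Let $E$ consist of the vertex of $K$ and the rim of its base, and let $\Gamma$ be the lateral surface without $E$. As usual for a first eigenvalue, the minimizers of \eqref{mixed} are the multiples of one positive function $U$. In particular $U=U(t,\rho)$. It solves $-\Delta_pU=\Lambda\,U^{p-1}$, with the Neumann condition on $\Gamma$. We need the following known regularity facts.
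\begin{itemize}
\item On a bounded convex set, solutions of the Neumann problem for the $p-$Laplacian with bounded right-hand side are Lipschitz \cite{CM} (for $N=2$, add a dummy variable). This applies to the odd extension of $U$ to the double cone, which is a Neumann eigenfunction and hence is bounded. Thus $U$ is Lipschitz on $\overline K$.
\item We have $U\in C^{1}(\overline K\setminus E)$, by the interior and boundary $C^{1,\gamma}$ estimates \cite{Li}. By Hopf's lemma \cite{Va}, $U>0$ on $K\cup\Gamma$ and $U_t<0$ on the open base.
\item By Schauder theory, $U$ is $C^\infty$ near each point of $K\cup\Gamma$ where $\nabla U\ne0$, and $C^2$ near the open base, in both cases up to the boundary.
\end{itemize}

Our first lemma locates the direction of $\nabla U$. For $N=p=2$, monotonicity results of this kind are familiar from the hot spots problem \cite{BB,AB,LY}. The idea of treating two partial derivatives together is also found there, see \cite{Ro}.

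\begin{lm}\label{lm:monotone}
In $K$ we have $U_t\le0$, $U_\rho\le0$ and $U_\theta=t\,U_\rho-\rho\,U_t\ge0$. In particular $U_r\le0$ and $|\nabla_yU|\le|U_t|\,\tan\alpha$.
\end{lm}

\begin{proof}
On $\{\nabla U\ne0\}$ we consider the linearized operator
\[
\mathcal Lz=\dv(A\,\nabla z)+(p-1)\,\Lambda\,U^{p-2}\,z,\qquad A=|\nabla U|^{p-2}\left(\mathrm{Id}+(p-2)\,\frac{\nabla U\otimes\nabla U}{|\nabla U|^2}\right).
\]
The equation is homogeneous and invariant under rigid motions. Thus $\mathcal L$ annihilates $U$, $U_t$, $U_{y_1}=U_\rho\,y_1/\rho$ and $t\,U_{y_1}-y_1\,U_t=U_\theta\,y_1/\rho$. Since $\Delta(y_1/\rho)=-(N-2)\,y_1/\rho^3$ and $\nabla(y_1/\rho)$ is orthogonal to the meridian planes, off the axis we get
\[
\mathcal LU_\rho=\frac{N-2}{\rho^2}\,|\nabla U|^{p-2}\,U_\rho,\qquad\mathcal LU_\theta=\frac{N-2}{\rho^2}\,|\nabla U|^{p-2}\,U_\theta.
\]
Fix $k>0$ and set
\[
z_1=U_t-k\,U\cos\alpha,\qquad z_2=U_\rho-k\,U\sin\alpha,\qquad z_3=-U_\theta-k\,U,\qquad q_i=\frac{z_i}{U}.
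\]
On the set $\{x\in K\cup\Gamma:z_i\ge0\}$ we have $\nabla U\neq0$. This set avoids the axis if $i=2,3$, and it avoids $\Gamma$ if $i=3$. Hence $z_i$ is smooth near it, and on it
\[
\dv(U^2A\,\nabla q_i)=U\,\mathcal Lz_i\ge0.
\]
We multiply by $\eta^2\,q_i^+$, with $\eta$ Lipschitz and compactly supported in $K\cup\Gamma$. If $\nu$ is the outer normal, on $\Gamma$ we have $U_\nu=0$ and $A\,\nu=|\nabla U|^{p-2}\nu$. Therefore
\begin{equation}\label{caccio}
\int_KU^2\,\langle A\,\nabla q_i,\nabla(\eta^2q_i^+)\rangle\,dx\le\int_\Gamma\eta^2\,|\nabla U|^{p-2}\,z_i^+\,\partial_\nu z_i\,d\mathcal H^{N-1},
\end{equation}
where the integrands are understood to vanish outside $\{z_i>0\}$.

For $i=3$ the right-hand side is zero. In the plane $(t,\rho)$, let $e=(\cos\alpha,\sin\alpha)$ be the direction of the generator. On $\Gamma$ we have $z_1=(U_e-k\,U)\cos\alpha$ and $z_2=(U_e-k\,U)\sin\alpha$. It follows that
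\[
z_1^+\,\partial_\nu z_1+z_2^+\,\partial_\nu z_2=(U_e-k\,U)^+\,(U_{e\nu}-k\,U_\nu)=0,
\]
because $\nu$ is constant and $U_\nu=0$ along the generator. So the boundary terms disappear when we sum \eqref{caccio} over $i$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{caccio2}
\sum_{i=1}^3\int_K\eta^2\,U^2\,\langle A\,\nabla q_i^+,\nabla q_i^+\rangle\,dx\le4\sum_{i=1}^3\int_K(z_i^+)^2\,|A|\,|\nabla\eta|^2\,dx.
\end{equation}
We take $\eta=\eta_1\,\eta_2$, where $\eta_1$ vanishes near $E$ and $\eta_2=\min\{1,((1-t)/\varepsilon-1)_+\}$. On the open base $z_i\le0$. Near the base and away from $E$, the $z_i$ are Lipschitz and $A$ is bounded. Thus $z_i^+=O(\varepsilon)$ where $\eta_1\nabla\eta_2\ne0$, and the contribution of $\nabla\eta_2$ is $O(\varepsilon)$. This shows that \eqref{caccio2} holds with $\eta=\eta_1$.

Next, $(z_i^+)^2\,|A|$ is at most a constant times $|\nabla U|^p$, so it is bounded. The set $E$ is the union of a point and an $(N-2)-$dimensional sphere, so it has zero $2-$capacity. We may then let $\eta_1\to1$ with $\int|\nabla\eta_1|^2\,dx\to0$, and conclude that each $q_i^+$ is constant in $K$. All three vanish on the axis near the base. Hence $z_i\le0$, and we let $k\to0$.
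\end{proof}

We extend $U$ by zero for $t\ge1$, and then to the whole space by
\[
\widetilde U(r,\theta)=U\big(r,\min\{\theta,\alpha\}\big).
\]
This function is Lipschitz and vanishes on $\{t\ge1\}$. For $\omega\in\Sp$ and $0\le R\le\infty$ we define
\[
Q(\omega,R)=\int_0^R\Big(|\nabla\widetilde U(r\,\omega)|^p-\Lambda\,\widetilde U(r\,\omega)^p\Big)\,r^{N-1}\,dr.
\]

\begin{lm}\label{lm:rays}
There exists $\kappa=\kappa(N,p,\alpha)>0$ such that $Q(\omega,\infty)=-\kappa$ for $\theta>\alpha$, and
\begin{equation}\label{rays}
Q(\omega,R)\le Q(\omega,\infty)+\kappa,\qquad\mbox{for }\theta\ne\alpha\mbox{ and }R\ge0.
\end{equation}
The inequality is strict if $\theta>\alpha$ and $R>0$.
\end{lm}

\begin{proof}
Let $\ell=1/\cos\alpha$ and let $f(r)=U(r,\alpha)$ be the restriction of $U$ to a generator. It is Lipschitz and nonincreasing, it is $C^1$ and positive in $(0,\ell)$, and $f(\ell)=0$. We set
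\[
M(r)=\Lambda\int_0^rf^{p-1}\,s^{N-1}\,ds,\qquad m(r)=M(r)-r^{N-1}\,|f'(r)|^{p-1}.
\]
Then $m(0^+)=0$, and we claim that $m$ is nondecreasing. Where $f'\ne0$, we write the equation in polar coordinates at $\theta=\alpha$ and use $U_\theta(r,\alpha)=0$. This gives
\[
m'(r)=-r^{N-3}\,|f'(r)|^{p-2}\,U_{\theta\theta}(r,\alpha)\ge0,
\]
since $U_\theta\ge0$ for $\theta<\alpha$ by Lemma \ref{lm:monotone}. If $f'$ has zeros in $[r_1,r_2]\subset(0,\ell)$ and $r_*$ is the last one, then $m(r_1)\le M(r_1)\le M(r_*)=m(r_*)\le m(r_2)$. The claim follows.

For $\zeta$ Lipschitz, an integration by parts gives
\begin{equation}\label{parts}
\int_{r_1}^{r_2}\big(|f'|^{p-2}f'\,\zeta'-\Lambda\,f^{p-1}\zeta\big)\,r^{N-1}\,dr=-\Big[r^{N-1}\,|f'|^{p-1}\,\zeta\Big]_{r_1}^{r_2}-\int_{r_1}^{r_2}\zeta\,dm.
\end{equation}
We define $\kappa=\int_0^\ell f\,dm\ge0$. Let $\theta>\alpha$ and choose $\zeta=f$. We find $Q(\omega,R)=-\kappa$ for $R\ge\ell$, while for $0<R<\ell$
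\[
Q(\omega,R)\le-f(R)\,\big(R^{N-1}\,|f'(R)|^{p-1}+m(R)\big)=-f(R)\,M(R)<0.
\]

Let now $\theta<\alpha$ and $g(r)=U(r,\theta)$. By Lemma \ref{lm:monotone} we have $0\le g\le f$. The function $\zeta=g^p/f^{p-1}$ is Lipschitz, vanishes near $\ell$ and satisfies $0\le\zeta\le f$. For $0\le R<\ell$, from \eqref{picone} and \eqref{parts} we get
\begin{equation}\label{tail}
\begin{split}
Q(\omega,\infty)-Q(\omega,R)&\ge\int_R^\ell\big(|g'|^p-\Lambda\,g^p\big)\,r^{N-1}\,dr\\
&\ge R^{N-1}\,|f'(R)|^{p-1}\,\zeta(R)-\int_R^\ell\zeta\,dm\ge-\kappa.
\end{split}
\end{equation}
For $R\ge\ell$ the left-hand side is zero. This proves \eqref{rays}.

It remains to exclude $\kappa=0$. Since $U$ minimizes \eqref{mixed},
\begin{equation}\label{zero}
\int_{S_\alpha}Q(\omega,\infty)\,d\omega=0.
\end{equation}
If $\kappa=0$, the first inequality in \eqref{tail} would then be an equality for $R=0$ and almost every $\omega\in S_\alpha$, so $U$ would be radial. But $U(\mathbf e_1)=0$, while $U>0$ on $K\cap\{r=1\}$.
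\end{proof}

\section{A Szeg\H{o}--Weinberger inequality for given aperture}\label{sec:3}

We can now prove our main result. In particular, it solves problem \eqref{problem} for small $\alpha$. From now on we write
\[
c_{N,p}=\frac{p\,(N-1)}{2\,(N+1)}.
\]

\begin{teo}\label{teo:main}
Let $N\ge2$ and $1<p<\infty$. Every open bounded convex set $\Omega\subset\R^N$ with aperture $\alpha$ satisfies
\begin{equation}\label{main}
\mu_p(\Omega)\le\Lambda_p(\alpha)\left(\frac{2}{\diam(\Omega)}\right)^p,
\end{equation}
and equality implies that $\Omega$ is similar to $D_\alpha$. Moreover:
\begin{itemize}
\item $\Lambda_p$ is strictly decreasing, $\Lambda_p<\lambda_p$ and
\begin{equation}\label{expansion}
\Lambda_p(\alpha)=\lambda_p\,\big(1-c_{N,p}\,\alpha^2+O(\alpha^3)\big),\qquad\mbox{as }\alpha\to0;
\end{equation}
\item there exists $\alpha_0=\alpha_0(N,p)>0$ such that $D_\alpha$ gives equality in \eqref{main} for every $\alpha\le\alpha_0$. For these $\alpha$, the functions achieving $\mu_p(D_\alpha)$ are the multiples of the odd extension of $U$.
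\end{itemize}
\end{teo}

\begin{proof}
We treat in turn the inequality, the equality cases, the function $\Lambda_p$ and the optimality.
\vskip.2cm\noindent
\emph{Proof of \eqref{main}.} For $\omega\in S$ the ray reaches $\{t=1\}$ within $\Omega_0$, so $Q(\omega,R(\omega))=Q(\omega,\infty)$. On the other rays we use \eqref{rays}. This gives
\begin{equation}\label{key}
\begin{split}
\int_{\Omega_0}\big(|\nabla\widetilde U|^p-\Lambda\,\widetilde U^p\big)\,dx&=\int_{\Sp}Q(\omega,R(\omega))\,d\omega\\
&\le\int_{\Sp}\big(Q(\omega,\infty)+\kappa\big)\,d\omega-\kappa\,|S|=\kappa\,\big(|S_\alpha|-|S|\big).
\end{split}
\end{equation}
In the last step we used \eqref{zero} and the fact that the integrand vanishes for $\theta>\alpha$. The right-hand side is zero by \eqref{aperture}. The set $\Sigma$ subtends the same solid angle at $x_1$, so the same estimate holds in $\Omega_1$ for the mirror image of $\widetilde U$. Then \eqref{glue} gives $\mu_p(\Omega)\le\Lambda$.
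\vskip.2cm\noindent
\emph{Equality cases.} Suppose that $\mu_p(\Omega)=\Lambda$. By \eqref{glue}, no function in $W^{1,p}(\Omega_0)$ vanishing on $\Sigma$ has Rayleigh quotient below $\Lambda$. Hence \eqref{key} is an equality and $\widetilde U$ minimizes this quotient. By the strong minimum principle $\widetilde U>0$ in $\Omega_0$.

If some $\omega\in S$ had $\theta>\alpha$, then $\widetilde U$ would vanish at the point $\omega/\cos\alpha\in\Omega_0$. Thus $S\subset\overline{S_\alpha}$, and the two sets agree up to a null set. The strict inequality in Lemma \ref{lm:rays} now forces $R(\omega)=0$ for almost every $\omega\notin S_\alpha$. So the open convex sets $\Omega_0$ and $K_\alpha$ coincide. The same argument applies to $\Omega_1$, and $\Omega=D_\alpha$.
\vskip.2cm\noindent
\emph{Properties of $\Lambda_p$.} Let $\alpha<\beta<\pi/2$. The computation \eqref{key} applies with $K_\beta$ and $S_\beta$ in place of $\Omega_0$ and $S$, and its right-hand side is then negative. Hence $\Lambda_p(\beta)<\Lambda_p(\alpha)\le\lambda_p$. The expansion \eqref{expansion} is Lemma \ref{lm:expansion}.
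\vskip.2cm\noindent
\emph{Optimality of \eqref{main}.} On $W^{1,p}(K)$ we consider the linear functional
\begin{equation}\label{flux}
\mathcal F(v)=\int_K\Big(\langle|\nabla U|^{p-2}\,\nabla U,\nabla v\rangle-\Lambda\,U^{p-1}\,v\Big)\,dx.
\end{equation}
By the equation for $U$, it depends only on the trace of $v$ on the base. Also, $\mathcal F(1)\ne0$.

Let $v$ achieve $\mu_p(D_\alpha)$. The functions $v_0(t,y)=v(t,y)$ and $v_1(t,y)=v(2-t,y)$, defined on $K$, have the same trace on the base. So there is one constant $k$ such that $\mathcal F(v_0-k)=\mathcal F(v_1-k)=0$. For $\alpha\le\alpha_0$ we apply Proposition \ref{prop:flux} to both functions and get
\[
\int_{D_\alpha}|\nabla v|^p\,dx\ge\Lambda\int_{D_\alpha}|v-k|^p\,dx\ge\Lambda\int_{D_\alpha}|v|^p\,dx.
\]
The second inequality follows from $\int_{D_\alpha}|v|^{p-2}\,v\,dx=0$, and it is strict unless $k=0$. Together with \eqref{main}, this shows that $\mu_p(D_\alpha)=\Lambda$ and $k=0$. By the equality case of Proposition \ref{prop:flux}, $v_0$ and $v_1$ are multiples of $U$. The constraint on $v$ finally gives $v_1=-v_0$.
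\end{proof}

\begin{oss}[The range of apertures]\label{oss:range}
For $N=p=2$, every rhombus has a first nontrivial eigenfunction which is odd with respect to its short diagonal (see \cite{BB,AB} and \cite[Section 1]{Si}). So in this case $D_\alpha$ is the only solution of \eqref{problem} in the whole range $0<\alpha\le\pi/4$. On the other hand, testing with $y_1$ gives $\mu_2(D_{\pi/4})\le(N+1)(N+2)/N$, while \eqref{sector} below gives $\Lambda_2(\pi/4)\ge\lambda_2/2\ge(N-2)^2/8$. Thus for large $N$ equality in \eqref{main} is not attained at $\alpha=\pi/4$.
\end{oss}

\section{Estimates for the deficit}\label{sec:4}

\subsection{General convex sets}
For $N\ge3$ a set of small aperture need not be close to a segment, so \eqref{bgh} calls for a separate argument. We use a test function whose level sets are paraboloids with focus at $x_0$. We denote by $\mathcal C(\Omega)$ the double cone with base $\Sigma$ and vertices $x_0$, $x_1$.

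\begin{teo}\label{teo:deficit}
Let $N\ge2$ and $1<p<\infty$. Every open bounded convex set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{flat}
\delta_p(\Omega)\ge\frac{\min\{p,2\}}{16\,(N+1)^2}\left(\frac{b(\Omega)}{\diam(\Omega)}\right)^2,
\end{equation}
and the exponent $2$ cannot be lowered. Moreover, for some $C=C(N,p)$,
\begin{equation}\label{conical}
\frac{|\Omega\setminus\mathcal C(\Omega)|}{|\Omega|}\le C\,\sqrt{\delta_p(\Omega)}.
\end{equation}
\end{teo}

\begin{proof}
We write $b=b(\Omega)$ and $\delta=\delta_p(\Omega)$.
\vskip.2cm\noindent
\emph{Proof of \eqref{flat}.} The function $\zeta=(r+t)/2=r\cos^2(\theta/2)$ is convex, with $\zeta\ge t$ and $|\nabla\zeta|=\cos(\theta/2)$. In particular $\varphi=u(\zeta)$ vanishes on $\Sigma$. Since $\zeta$ is linear along each ray, \eqref{radial} gives
\begin{equation}\label{parab}
\int_{\Omega_0}|\nabla\varphi|^p\,dx\le\lambda_p\int_{\Omega_0}\varphi^p\,\cos^p\frac\theta2\,dx\le\lambda_p\int_{\Omega_0}\varphi^p\left(1-\frac{\min\{p,2\}}{2}\,\sin^2\frac\theta2\right)dx.
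\end{equation}
For $0<s<1$ consider the convex set $E_s=\Omega\cap\{\zeta<s\}\subset\Omega_0$. We have $t>0$ in $\Omega$, so in $E_s$ we get $r\le2\,s$ and
\[
\sin^2\frac\theta2=\frac{|y|^2}{4\,r\,\zeta}\ge\frac{|y|^2}{8\,s^2}.
\]
Let $P\in\overline\Omega$ be at distance $b$ from the axis. Since $|P|\le2$, the point $s\,P/2$ belongs to $\overline{E_s}$.

By \cite[Theorem 4.1]{KLS}, a convex body with barycenter $0$ and identity covariance lies in the ball of radius $\sqrt{N(N+2)}$ centered at $0$. Equivalently, an affine function $g$ on a convex body differs from its mean by at most $\sqrt{N(N+2)}$ standard deviations. By Cauchy--Schwarz, $\max g^2$ is then at most $(N+1)^2$ times the mean of $g^2$. We apply this in $E_s$ to the component of $y$ in the direction of $P$, and obtain
\[
\int_{E_s}\sin^2\frac\theta2\,dx\ge\frac{b^2}{32\,(N+1)^2}\,|E_s|.
\]
Multiplying by $-(u^p)'(s)$ and integrating over $(0,1)$ gives
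\[
\int_{\Omega_0}\varphi^p\,\sin^2\frac\theta2\,dx\ge\frac{b^2}{32\,(N+1)^2}\int_{\Omega_0}\varphi^p\,dx.
\]
Now \eqref{flat} follows from \eqref{parab}, \eqref{glue} and $\diam(\Omega)=2$. The exponent is optimal because $b(D_\alpha)=\tan\alpha$ and $\delta_p(D_\alpha)=c_{N,p}\,\alpha^2+O(\alpha^3)$, by Theorem \ref{teo:main}.
\vskip.2cm\noindent
\emph{Proof of \eqref{conical}.} We use \eqref{glue} with $\varphi_i=u(|x-x_i|)$, the choice of \cite{BNT}. The set $\Omega/4$ is contained in $\Omega_0\cap\{r<1/2\}$, and similarly at $x_1$. So the integrals of $\varphi_i^{p-1}$ and $\varphi_i^p$ are comparable to $|\Omega|$, and $c$ is comparable to $1$. Then \eqref{glue} and \eqref{radial} give
\[
\int_{\Sp}R^N\,(1-R)_+\,d\omega\le C\,\delta\,|\Omega|.
\]
Hence the rays with $R\le1-\sqrt\delta$ fill a part of $\Omega_0$ of volume at most $C\sqrt\delta\,|\Omega|$.

Put $\varepsilon=\sqrt\delta+b$. By \eqref{flat} we have $\varepsilon\le C\sqrt\delta$, so we may assume $\varepsilon\le1/2$. Any other ray ends at a point $(t,y)\in\overline\Omega$ with $1-\varepsilon\le t\le1$. The segment from this point to $x_1$ meets $\{t=1\}$ at $y/(2-t)\in\overline\Sigma$. As $0\in\overline\Sigma$, we get $y/t\in\frac{1+\varepsilon}{1-\varepsilon}\,\overline\Sigma$. These rays therefore lie in the cone with vertex $0$ and base $\{1\}\times\frac{1+\varepsilon}{1-\varepsilon}\,\overline\Sigma$. The part of this cone outside $\mathcal C(\Omega)$ has volume at most $C\,\varepsilon\,|\Omega|$, and \eqref{conical} follows.
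\end{proof}

In the plane, Theorem \ref{teo:main} gives the announced improvement of \eqref{bgh2}. Note that $j_{0,1}^2/12>0.48$.

\begin{coro}
Every open bounded convex set $\Omega\subset\R^2$ satisfies
\[
\diam(\Omega)^2\,\mu_2(\Omega)\le\frac{12\,j_{0,1}^2}{3+\tan^2(\alpha(\Omega)/2)}\le4\,j_{0,1}^2-\frac{j_{0,1}^2}{12}\left(\frac{w(\Omega)}{\diam(\Omega)}\right)^2.
\]
\end{coro}

\begin{proof}
Let $\alpha=\alpha(\Omega)$ and $T=\tan(\alpha/2)$. The first inequality in \eqref{parab}, applied in $K_\alpha$, gives
\[
\frac{\Lambda_2(\alpha)}{j_{0,1}^2}\le\frac{\int_0^\alpha\cos^{-2}(\theta/2)\,d\theta}{\int_0^\alpha\cos^{-4}(\theta/2)\,d\theta}=\frac{3}{3+T^2}\le1-\frac{T^2}{3\,(1+T^2)^2}=1-\frac{\sin^2\alpha}{12}.
\]
By \eqref{main}, it remains to check that $\sin\alpha\ge w(\Omega)/4$. The arc $S$ makes angles $\theta_\pm\ge0$ with the axis on its two sides, and $\theta_++\theta_-=2\,\alpha$. Let $h_\pm$ be the maximum of $\pm y$ on $\overline\Omega$. We join a point where it is attained to the farther of $x_0$ and $x_1$. This segment meets $\overline\Sigma$ and has length at most $2$, so $\sin\theta_\pm\ge h_\pm/2$. We conclude by the concavity of the sine, since $h_++h_-=w(\Omega)$.
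\end{proof}

\subsection{Thin convex sets}
We finally trade the aperture for the volume, with no loss at second order. The quantity
\[
\mathcal V(\Omega)=\left(\frac{2^{N-1}\,N\,|\Omega|}{\omega_{N-1}\,\diam(\Omega)^N}\right)^{\frac1{N-1}}
\]
is normalized so that $\mathcal V(D_\alpha)=\tan\alpha$.

\begin{coro}\label{coro:volume}
There exists $C=C(N,p)$ such that every open bounded convex set $\Omega\subset\R^N$ satisfies
\[
\delta_p(\Omega)\ge c_{N,p}\,\mathcal V(\Omega)^2-C\,\mathcal V(\Omega)^3.
\]
For $N=2$ the same holds with $w(\Omega)/\diam(\Omega)$ in place of $\mathcal V(\Omega)$. In both statements $c_{N,p}$ cannot be replaced by a larger constant.
\end{coro}

\begin{proof}
We show that $\delta_p(\Omega)\ge c_{N,p}\,s^2-C\,s^3$ for every $0<s\le\mathcal V(\Omega)$. This covers the planar statement too, because there $|\Omega|\ge w(\Omega)\diam(\Omega)/2$.

By enlarging $C$, we may assume that $s$ is small. We may also assume $\delta_p(\Omega)\le c_{N,p}\,s^2$. Then Theorem \ref{teo:deficit} gives $b(\Omega)\le C\,s$ and $2\,|\Sigma|/N=|\mathcal C(\Omega)|\ge(1-C\,s)\,|\Omega|$. By \eqref{aperture},
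\[
\omega_{N-1}\,\alpha(\Omega)^{N-1}\ge|S_{\alpha(\Omega)}|\ge\big(1+b(\Omega)^2\big)^{-\frac N2}\,|\Sigma|\ge(1-C\,s)\,\omega_{N-1}\,s^{N-1}.
\]
Thus $\alpha(\Omega)\ge s-C\,s^2$, and the claim follows from \eqref{main}, the monotonicity of $\Lambda_p$ and \eqref{expansion}. The sets $D_\alpha$ with $\alpha\to0$ show that $c_{N,p}$ is optimal.
\end{proof}

\appendix

\section{The mixed problem on thin cones}\label{sec:thin}

Here we prove the two facts about \eqref{mixed} that were used in Theorem \ref{teo:main}. We rely on Section \ref{sec:2} only, and we write $a=\tan\alpha$.

\begin{lm}\label{lm:expansion}
The expansion \eqref{expansion} holds.
\end{lm}

\begin{proof}
Let $R=1/\cos\theta$. The mean of $R-1$ on $S_\alpha$ is $c_{N,p}\,\alpha^2/p+O(\alpha^4)$. In a convex cone, the radially decreasing rearrangement of a compactly supported function does not increase $\int|\nabla v|^p\,dx$ (see \cite{LP,LPT}). Hence
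\begin{equation}\label{sector}
\Lambda_p(\alpha)\ge\lambda_p\left(\frac1{|S_\alpha|}\int_{S_\alpha}R^N\,d\omega\right)^{-\frac pN},
\end{equation}
and the right-hand side equals $\lambda_p\,(1-c_{N,p}\,\alpha^2+O(\alpha^4))$.

For the upper bound we stretch $u$ in a layer near the base. We set $k(\theta)=1+(R-1)/\alpha$ and test with $u(\zeta)$, where
\[
\zeta=r\quad\mbox{for }r\le1-\alpha,\qquad\zeta=1-\alpha+\frac{r-1+\alpha}{k(\theta)}\quad\mbox{for }1-\alpha\le r\le R.
\]
We have $k=1+O(\alpha)$ and $k'=O(1)$. So in the layer $|\nabla\zeta|^p=k^{-p}+O(\alpha^2)$, $r=\zeta+O(\alpha^2)$ and $u(\zeta)=O(\alpha)$. Let $J=\int_0^1u^p\,r^{N-1}\,dr$. On each ray $\int_0^Ru(\zeta)^p\,r^{N-1}\,dr=J+O(\alpha^3)$, and
\[
\begin{split}
\int_0^R|\nabla(u(\zeta))|^p\,r^{N-1}\,dr&=\lambda_p\,J+(k^{1-p}-1)\int_{1-\alpha}^1|u'|^p\,s^{N-1}\,ds+O(\alpha^3)\\
&=\lambda_p\,J-(p-1)\,|u'(1)|^p\,(R-1)+O(\alpha^3).
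\end{split}
\]
Pohozaev's identity gives $(p-1)\,|u'(1)|^p=p\,\lambda_p\,J$. We conclude by averaging over $S_\alpha$.
\end{proof}

The next lemma controls $U$ near the base, uniformly up to the rim.

\begin{lm}\label{lm:blowup}
For every $L>0$ we have
\[
\lim_{\alpha\to0}\ \sup\left\{\left|(1-t)\,\frac{\nabla U}{U}+\mathbf e_1\right|\,:\,(t,y)\in K_\alpha,\ 1-t\le L\,a\right\}=0.
\]
\end{lm}

\begin{proof}
Take $\alpha_n\to0$ and points $X_n=(t_n,y_n)\in K_{\alpha_n}$ with $s_n=1-t_n\le L\,a_n$. Let $U_n$ be the corresponding eigenfunctions and
\[
V_n(z)=\frac{U_n(X_n+s_n\,z)}{U_n(X_n)}.
\]
It is enough to show that $\nabla V_n(0)\to-\mathbf e_1$ along a subsequence.

The section $\{z_1=0\}$ of the rescaled cone is a ball of radius at least $t_n/L$, containing the origin. Up to a subsequence, the rescaled cones therefore converge to $(-\infty,1)\times\mathcal O$, with locally smooth convergence of the lateral boundaries. Here $\mathcal O$ is a ball, a half-space or $\R^{N-1}$, and $0\in\overline{\mathcal O}$.

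The function $V_n$ is positive, $V_n(0)=1$ and $-\Delta_pV_n=\Lambda_p(\alpha_n)\,s_n^p\,V_n^{p-1}$, with the Neumann condition on the lateral boundary. Harnack's inequality \cite{Tr} holds up to this boundary with uniform constants, by flattening and even reflection. So the $V_n$ are locally uniformly bounded in $\{z_1<1\}$. By \cite{Li} they are locally bounded in $C^{1,\gamma}$ there, up to the lateral boundary. A subsequence then converges locally in $C^1$ to a $p-$harmonic function $V$ with $V(0)=1$. By Lemma \ref{lm:monotone}, $V$ depends on $z_1$ only, so it is affine.

Fix a ball $\mathcal O'\Subset\mathcal O$. The $V_n$ are nonincreasing in $z_1$, so they are uniformly bounded in $(-1,1)\times\mathcal O'$. Their odd reflections across $\{z_1=1\}$ are bounded solutions in $(-1,3)\times\mathcal O'$, hence locally equicontinuous. It follows that $V$ vanishes at $z_1=1$, that is $V=1-z_1$.
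\end{proof}

We now show that on a thin cone the Dirichlet condition in \eqref{mixed} can be replaced by one linear constraint. As in the stability theory of the Sobolev inequality (see \cite{FZ}), we work with the full remainder of the first order expansion of $|\cdot|^p$, rather than with its quadratic part.

\begin{prop}\label{prop:flux}
There exists $\alpha_0=\alpha_0(N,p)\in(0,\pi/4]$ with the following property. If $\alpha\le\alpha_0$ and $v\in W^{1,p}(K)$ satisfies $\mathcal F(v)=0$, with $\mathcal F$ as in \eqref{flux}, then
\[
\mathcal E(v):=\int_K\big(|\nabla v|^p-\Lambda\,|v|^p\big)\,dx\ge0.
\]
Equality holds only if $v$ is a multiple of $U$.
\end{prop}

\begin{proof}
We will choose first $L\ge2$ and then $\alpha_0$, with $L\,a\le1/2$. Constants denoted by $C$ do not depend on $L$, while those denoted by $C_L$ may. We set
\[
Z=K\cap\{1-t<L\,a\},\qquad\Pi=K\cap\{1-t=L\,a\}.
\]
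\vskip.2cm\noindent
\emph{Reduction to $Z$.} For vectors or scalars $X,Y$ let
\[
\mathcal R(X,Y)=|X|^p-|Y|^p-p\,\langle|Y|^{p-2}\,Y,X-Y\rangle.
\]
It is well known that $\mathcal R(X,Y)$ is comparable to $(|Y|+|X-Y|)^{p-2}\,|X-Y|^2$, with constants depending on $p$. Let $c\in\R$ and set
\[
\sigma=|\nabla U|^{p-2}\,\nabla U,\qquad h=p\,|c|^{p-2}\,c\,v-(p-1)\,|c|^p\,U.
\]
Then $\mathcal R(\nabla v,c\,\nabla U)=|\nabla v|^p-\langle\sigma,\nabla h\rangle$ and $\mathcal R(v,c\,U)=|v|^p-U^{p-1}\,h$. Since $\mathcal F(v)=\mathcal F(U)=0$, we have $\mathcal F(h)=0$ and thus
\[
\mathcal E(v)=\int_K\big(\mathcal R(\nabla v,c\,\nabla U)-\Lambda\,\mathcal R(v,c\,U)\big)\,dx.
\]
The function $H=U^{1-p}\,\mathcal R(v,c\,U)=U^{1-p}\,|v|^p-h$ is in $W^{1,1}$ away from the base. By \eqref{picone} we have $\mathcal R(\nabla v,c\,\nabla U)\ge\langle\sigma,\nabla H\rangle$. As $\sigma$ is bounded, we may test the equation for $U$ with $\chi(t)\,H$, where the cut-off $\chi$ approximates the characteristic function of $K\setminus Z$. In the limit we get
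\[
\int_{K\setminus Z}\big(\langle\sigma,\nabla H\rangle-\Lambda\,\mathcal R(v,c\,U)\big)\,dx=\int_\Pi\langle\sigma,\mathbf e_1\rangle\,H\,d\mathcal H^{N-1}.
\]
Consequently
\begin{equation}\label{local}
\mathcal E(v)\ge\int_Z\mathcal R(\nabla v,c\,\nabla U)\,dx-\Lambda\int_Z\mathcal R(v,c\,U)\,dx-\int_\Pi\frac{|\nabla U|^{p-1}}{U^{p-1}}\,\mathcal R(v,c\,U)\,d\mathcal H^{N-1}.
\end{equation}
\vskip.2cm\noindent
\emph{Rescaling.} Let $B'$ be the unit ball of $\R^{N-1}$. On $Z$ we use the coordinates
\[
(\tau,\xi)\in G=(0,L)\times B',\qquad t=1-a\,\tau,\quad y=a\,t\,\xi.
\]
The volume element is comparable to $a^N\,d\tau\,d\xi$, and the area element of $\Pi$ to $a^{N-1}\,d\xi$. Let $\psi(\tau,\xi)=(v-c\,U)/a$. Its gradient $\nabla\psi$ in the new variables has norm comparable to $|\nabla v-c\,\nabla U|$.

We fix $\varepsilon=\varepsilon(p)\in(0,1)$ so small that the numbers
\[
\beta=(1+\varepsilon)\,(2-p)_+\qquad\mbox{and}\qquad\gamma=\varepsilon\,|p-2|
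\]
satisfy $\beta+\gamma<1$. By Lemma \ref{lm:blowup}, as $\alpha\to0$ we have uniformly in $G$
\[
\tau\,\partial_\tau\log U\to1,\qquad\tau\,\nabla_\xi\log U\to0,\qquad\frac{a\,\tau\,|\nabla U|}{U}\to1.
\]
We normalize $U$ so that $U=a\,L$ at $(\tau,\xi)=(L,0)$. Integrating first in $\xi$ and then in $\tau$, for $\alpha$ small depending on $L$ we obtain that
\begin{equation}\label{power}
\frac{U}{a\,\tau}\ \mbox{ and }\ |\nabla U|\quad\mbox{lie between}\quad\frac12\left(\frac\tau L\right)^{\varepsilon}\ \mbox{ and }\ 2\left(\frac\tau L\right)^{-\varepsilon}.
\end{equation}
Let $\Phi(s)=(|c|+s)^{p-2}\,s^2$. For $k>0$, the quantity $(k\,|c|+s)^{p-2}\,s^2$ lies between $\Phi(s)$ and $k^{p-2}\,\Phi(s)$. Thus
\[
\begin{split}
\mathcal R(\nabla v,c\,\nabla U)&\ge\frac1C\,\min\{1,|\nabla U|^{p-2}\}\,\Phi(|\nabla\psi|),\\
\mathcal R(v,c\,U)&\le C\,a^p\,\max\{1,(U/a)^{p-2}\}\,\Phi(|\psi|).
\end{split}
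\]
We insert these bounds and \eqref{power} in \eqref{local}, and recall that $\Lambda\le\lambda_p$. The result is
\begin{equation}\label{three}
a^{-N}\,\mathcal E(v)\ge\frac{I_1}{C}-C_L\,a^p\,I_2-C\,L^{-\min\{1,\,p-1\}}\,I_3,
\end{equation}
where
\[
I_1=\int_G\left(\frac\tau L\right)^\gamma\Phi(|\nabla\psi|),\qquad I_2=\int_G\tau^{-\beta}\,\Phi(|\psi|),\qquad I_3=\int_{B'}\Phi(|\psi(L,\xi)|)\,d\xi.
\]
\vskip.2cm\noindent
\emph{Conclusion.} The ratio $s\,\Phi'(s)/\Phi(s)$ lies between $\min\{p,2\}$ and $\max\{p,2\}$. By distinguishing whether $s'/s$ is small or not, we get for every $\vartheta>0$
\begin{equation}\label{young}
\Phi'(s)\,s'\le\vartheta\,\Phi(s)+C(p,\vartheta)\,\Phi(s'),\qquad s,s'\ge0,
\end{equation}
with a constant independent of $c$. We now choose $c$ to be a median of $v/U$ on $G'=(L-1,L)\times B'$. Then the $W^{1,1}$ function $\Phi(|\psi|)\,\mathrm{sign}\,\psi$ has median zero on $G'$. The Poincar\'e and trace inequalities in $W^{1,1}(G')$ give
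\[
I_3+\int_{G'}\Phi(|\psi|)\le C\int_{G'}\Phi'(|\psi|)\,|\nabla\psi|.
\]
By \eqref{young}, and since $\tau/L\ge1/2$ on $G'$, we deduce that $I_3\le C\,I_1$, with $C$ independent of $L$.

Next, $I_2$ is finite because $\beta<1$ and $\Phi(|\psi|)\in W^{1,1}(G)$. An integration by parts in $\tau$ gives
\[
(1-\beta)\,I_2\le L^{1-\beta}\,I_3+\int_G\tau^{1-\beta}\,\Phi'(|\psi|)\,|\nabla\psi|.
\]
We apply \eqref{young} with $\vartheta=(1-\beta)/(2\,L)$ and use $1-\beta>\gamma$. This yields $I_2\le C_L\,I_1$.

In \eqref{three} we can therefore take $L$ large and then $\alpha_0$ small, so that $\mathcal E(v)\ge a^N\,I_1/C\ge0$. If $\mathcal E(v)=0$, then $\psi$ is constant with median zero, so $v=c\,U$ in $Z$. Thus $v$ vanishes on the base. It is either zero or a minimizer of \eqref{mixed}, hence a multiple of $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto, Y. X. Huang, A Picone's identity for the $p-$Laplacian and applications, Nonlinear Anal. {\bf 32} (1998), 819--830.

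\bibitem{ABF} V. Amato, D. Bucur, I. Fragal\`a, A sharp quantitative nonlinear Poincar\'e inequality on convex domains, arXiv:2407.20373.

\bibitem{AB} R. Atar, K. Burdzy, On Neumann eigenfunctions in lip domains, J. Amer. Math. Soc. {\bf 17} (2004), 243--265.

\bibitem{BB} R. Ba\~nuelos, K. Burdzy, On the ``hot spots'' conjecture of J. Rauch, J. Funct. Anal. {\bf 164} (1999), 1--33.

\bibitem{BCT} B. Brandolini, F. Chiacchio, C. Trombetti, Sharpness of a lower bound for the first nonzero Neumann eigenvalue of the $p-$Laplacian, arXiv:2612.11469.

\bibitem{BNT} L. Brasco, C. Nitsch, C. Trombetti, An inequality \`a la Szeg\H{o}-Weinberger for the $p-$Laplacian on convex sets, Commun. Contemp. Math. {\bf 18} (2016); arXiv:1407.7422.

\bibitem{BGH} D. Bucur, A. Gentile, A. Henrot, Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex domains, arXiv:2604.13246.

\bibitem{Ch} S. Y. Cheng, Eigenvalue comparison theorems and its geometric applications, Math. Z. {\bf 143} (1975), 289--297.

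\bibitem{CM} A. Cianchi, V. Maz'ya, Global Lipschitz regularity for a class of quasilinear elliptic equations, Comm. Partial Differential Equations {\bf 36} (2011), 100--133.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, Sharp gradient stability for the Sobolev inequality, Duke Math. J. {\bf 171} (2022), 2407--2459.

\bibitem{HM} A. Henrot, M. Michetti, Optimal bounds for Neumann eigenvalues in terms of the diameter, arXiv:2211.16849.

\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. {\bf 13} (1995), 541--559.

\bibitem{Kr} P. Kr\"oger, On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space, Proc. Amer. Math. Soc. {\bf 127} (1999), 1665--1669.

\bibitem{LY} R. Li, R. Yao, Monotonicity of positive solutions to semilinear elliptic equations with mixed boundary conditions in triangles, arXiv:2401.17912.

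\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. {\bf 12} (1988), 1203--1219.

\bibitem{LP} P.-L. Lions, F. Pacella, Isoperimetric inequalities for convex cones, Proc. Amer. Math. Soc. {\bf 109} (1990), 477--485.

\bibitem{LPT} P.-L. Lions, F. Pacella, M. Tricarico, Best constants in Sobolev inequalities for functions vanishing on some part of the boundary and related questions, Indiana Univ. Math. J. {\bf 37} (1988), 301--324.

\bibitem{Ro} J. Rohleder, A new approach to the hot spots conjecture, arXiv:2106.05224.

\bibitem{Si} B. Siudeja, On mixed Dirichlet-Neumann eigenvalues of triangles, arXiv:1501.07618.

\bibitem{Sz} G. Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, J. Rational Mech. Anal. {\bf 3} (1954), 343--356.

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. {\bf 20} (1967), 721--747.

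\bibitem{Va} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, Appl. Math. Optim. {\bf 12} (1984), 191--202.

\bibitem{We} H. F. Weinberger, An isoperimetric inequality for the $N-$dimensional free membrane problem, J. Rational Mech. Anal. {\bf 5} (1956), 633--636.

\end{thebibliography}

\end{document}
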